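# Uniformization of homogeneous varieties and GAGA for algebraic groups over non-Archimedean fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maculan proved that the Berkovich space of the universal vector extension of an abelian variety has a contractible, algebraic universal cover. We extend this to all homogeneous varieties of all connected algebraic groups, in every characteristic. Contractibility follows from a fibration theorem valid over any complete non-trivially valued non-Archimedean field. We also determine exactly which smooth connected algebraic groups satisfy GAGA for the structure sheaf in all degrees. The answer is a Diophantine condition. It holds for the universal vector extension, and it holds for all groups if and only if the residue characteristic is zero.

## 1. Introduction

Let $k$ be a complete, non-trivially valued non-Archimedean field. We write $K$ for such a field when it is algebraically closed. Varieties are integral and quasi-projective. Algebraic groups are smooth and connected, but the stabilizer $H$ in a homogeneous variety $G/H$ may be any subgroup scheme.

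### 1.1. Known results

An abelian variety $A$ over $K$ has a uniformization $A^{an}=E^{an}/\Lambda$. Here $E$ is an extension of an abelian variety $B$ with good reduction by a torus, $\Lambda$ is a lattice, and $E^{an}$ is contractible [BL], [Be1, §6.5].

Let $E(A)$ be the universal vector extension of $A$. Maculan [M1, Theorems A and B] proved that $E(A)^{an}\times_{A^{an}}E^{an}$ is contractible. It is therefore the universal cover of $E(A)^{an}$, with group $\Lambda$. He showed that it is algebraic, being a push-out of $E(B)\times_BE$, and he described the lattice by means of the universal vector hull.

To my knowledge, the strongest related results are the following.

* **Topology.** Semi-abelian varieties retract equivariantly onto their skeleta [HHS]. Brown and Foster [BF] proved that a rationally connected fibration of smooth projective varieties induces a homotopy equivalence of Berkovich spaces. Their ground field is $k_0((t))$, with $k_0$ algebraically closed of characteristic zero. They ask about other ground fields, even for $\mathbb P^n$-bundles.
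* **Cohomology.** The application motivating [M1] is that every analytic function on an algebraic group $G$ comes from the analytification of $\operatorname{Spec}\mathcal O(G)$ [M2]. Maculan and Poineau [MP] proved that regular functions are dense in analytic functions on any variety. Both results concern $H^0$. The algebraic cohomology $H^*(G,\mathcal O)$ was computed by Brion [Br2].

### 1.2. Uniformization

**Theorem 1.** *Let $f\colon X\to Y$ be a dominant morphism of smooth varieties over $k$. Suppose that its geometric generic fibre is integral and stably birational to a homogeneous variety of a linear algebraic group. Then $f^{an}$ is a homotopy equivalence.*

This does not follow from stable birational invariance, because $\mathrm{GL}_n/H$ need not be stably rational, even for finite $H$ [Sa]. It answers the question of Brown and Foster for Severi–Brauer fibrations. When $\operatorname{char}k=0$, it also answers it for rationally connected fibrations of relative dimension at most two.

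**Theorem 2.** *Let $X$ be a homogeneous variety of an arbitrary algebraic group over $K$. Let $X\to A_X$ be its Albanese map and $A_X^{an}=E_X^{an}/\Lambda_X$ the uniformization. Put*
$$\widetilde X=X^{an}\times_{A_X^{an}}E_X^{an}.$$

1. *The space $\widetilde X$ is contractible. It is the universal cover of $X^{an}$, and $\pi_1(X^{an})=\Lambda_X$.*
2. *The space $\widetilde X$ is the analytification of a homogeneous variety. The deck transformations and the projection to $E_X$ are algebraic. If $X$ is an algebraic group, so is $\widetilde X$.*

*Assertion 1 also holds for every smooth variety containing a homogeneous variety as a dense open subset.*

The case $X=E(A)$ is that of [M1], whose push-out description is an input to assertion 2. We do not treat non-algebraic abeloid varieties.

### 1.3. Cohomology

We recall the structure of an algebraic group $G$ over $K$ [Br1, Br3]. It has a largest smooth connected affine subgroup $L$, and $G/L$ is an abelian variety. The map
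$$\varphi\colon G\to Q=\operatorname{Spec}\mathcal O(G)$$
is a faithfully flat homomorphism of algebraic groups. Its kernel $G_{\rm ant}$ is smooth, connected, central and *anti-affine*, meaning that $\mathcal O(G_{\rm ant})=K$. Moreover $G=L\cdot G_{\rm ant}$.

There is an exact sequence
$$0\to T\times V\to G_{\rm ant}\to A\to0,\tag{1}$$
where $T$ is a torus, $V$ is a vector group and $A$ is an abelian variety. In positive characteristic $V=0$. The group $T\times V$ is contained in $L\cap G_{\rm ant}$ with finite quotient. The extension (1) is classified by two injective homomorphisms
$$c\colon M=X^*(T)\to\check A(K),\qquad V^\vee\to H^1(A,\mathcal O)=\operatorname{Lie}\check A,$$
the second being linear. Conversely, any such data define an anti-affine group.

Put $g=\dim A$ and $w=\dim V$. Choose coordinates $x_1,\dots,x_g$, centred at $0$, identifying a neighbourhood $D$ of $0\in\check A^{an}$ with a closed polydisc of small radius $\rho\in|K^\times|$. In characteristic zero, take linear coordinates on $\operatorname{Lie}\check A$ composed with the logarithm, chosen so that $V^\vee=\{x_{w+1}=\dots=x_g=0\}$.

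For $\chi\in M$ with $c(\chi)\in D$, put
$$\lambda(\chi)=x(c(\chi))\in K^g,\qquad \delta(\chi)=\max_{i>w}|\lambda_i(\chi)|,$$
with $\delta=0$ if $w=g$. For $0<\varepsilon\le\rho$, let $M_\varepsilon$ be the set of such $\chi$ with $\max_i|\lambda_i(\chi)|<\varepsilon$. Let $|\chi|$ be the $\ell^1$-norm in a basis of $M$. Consider the condition

**(D)** *There are $\varepsilon>0$ and $b\ge1$ such that $\delta(\chi)\ge b^{-|\chi|}$ for all $\chi\in M_\varepsilon\setminus\{0\}$.*

It is independent of the choices, which change the quantities involved by bounded factors near $0$.

**Theorem 3.** *Let $G$ be an algebraic group over $K$.*

1. *The comparison maps*
$$H^i(G,\mathcal O)\otimes_{\mathcal O(Q)}\mathcal O(Q^{an})\longrightarrow H^i(G^{an},\mathcal O)\tag{2}$$
*are bijective for all $i$ if and only if $G_{\rm ant}$ satisfies* (D).
2. *If $G$ is anti-affine, then $H^i(G,\mathcal O)\cong\bigwedge^iK^{g-w}$ maps isomorphically onto the largest Hausdorff quotient of $H^i(G^{an},\mathcal O)$. If* (D) *fails, then $H^1(G^{an},\mathcal O)$ is infinite-dimensional and not Hausdorff.*

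Cohomology carries the topology induced by the Čech complex. We say that $G$ *satisfies GAGA* if all the maps (2) are bijective.

**Corollary 4.**

1. *Every vector extension of an abelian variety satisfies GAGA. If $\operatorname{char}K=0$, then $H^i(E(A)^{an},\mathcal O)=0$ for all $i>0$.*
2. *All algebraic groups over $K$ satisfy GAGA if and only if $K$ has residue characteristic zero.*
3. *In mixed characteristic, for every $A\ne0$, GAGA fails for some extension of $E(A)$ by $\mathbb G_m$, and for some extension of $A$ by $\mathbb G_m^2$.*

Theorem 3 is a non-Archimedean counterpart of the small-divisor dichotomy for complex toroidal groups [Ka]. Its proof is independent of Theorems 1 and 2.

## 2. Topological preliminaries

For a variety $X$ over $k$, the space $X^{an}$ is Hausdorff, locally compact, $\sigma$-compact, path connected and of covering dimension $\dim X$ [Be1, §3.4]. It is locally contractible and has the homotopy type of a finite complex [HL, Chapter 14]. Hence weak equivalences between such spaces are homotopy equivalences, and sheaf cohomology of local systems agrees with singular cohomology.

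Finite morphisms induce closed maps, and the extensions of an absolute value to a finite normal field extension are conjugate. Thus finite surjective radicial morphisms induce homeomorphisms, and $(X/\Gamma)^{an}=X^{an}/\Gamma$ for a finite group $\Gamma$.

The next lemma is known. Its proof uses the inflation homotopy of Berkovich and Hrushovski–Loeser.

**Lemma 2.1.** *If $X$ is a smooth variety and $U\subset X$ is dense and open, then $U^{an}\to X^{an}$ and $(X\times\mathbb A^1)^{an}\to X^{an}$ are homotopy equivalences.*

*Proof.* A map is a weak equivalence if it is one over all finite intersections of members of an open cover [Ha, Corollary 4K.2]. For the first assertion we may therefore assume that $X$ is affine, with an étale map $z\colon X\to\mathbb A^n$. Let $\partial^{[\nu]}$ be the associated Hasse derivatives.

The étale map $X\times X\to X\times\mathbb A^n$ given by $(y,y')\mapsto(y,z(y')-z(y))$ identifies the diagonal with $X\times0$. It is thus an analytic local isomorphism along the diagonal [Be2, Theorem 3.4.1]. Consequently, for a compact $\Sigma\subset X^{an}$, there is $s_0>0$ such that
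$$\sup_\Sigma|\partial^{[\nu]}f|\,s_0^{|\nu|}\to0\qquad\text{for every }f\in\mathcal O(X).$$
By Gauss's lemma and uniform convergence, the formula
$$|f(h(y,s))|=\max_\nu|\partial^{[\nu]}f(y)|\,s^{|\nu|}$$
defines a continuous map $h\colon\Sigma\times[0,s_0]\to X^{an}$ with $h(y,0)=y$.

A nonzero function has a nonzero Taylor series at every point, so $h(y,s)\in U^{an}$ for $s>0$. Every map from a disc and its boundary to $(X^{an},U^{an})$ can therefore be deformed, through maps of pairs, into $U^{an}$. This proves the first assertion.

For any variety $Y$ and $a\in\{0,1\}$, the seminorms $\sum f_i(z-a)^i\mapsto\max_i|f_i(y)|s^i$ define a homotopy $Y^{an}\times[0,1]\to(Y\times\mathbb A^1)^{an}$. It starts at the section $z=a$, and its end does not depend on $a$. So $\mathbb A^1$-homotopic morphisms have homotopic analytifications. Scaling the fibres of $X\times\mathbb A^1$ gives the second assertion. ∎

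We need the classical argument of Smith and Floyd [Bre, Chapter III] in a relative form with coefficients. We denote all pull-backs of a sheaf by the same letter.

**Lemma 2.2.** *Let $\Gamma$ be a finite group and $Y\to Z$ an equivariant map of Hausdorff $\Gamma$-spaces. Assume that their orbit spaces under all subgroups have finite cohomological dimension. Let $\mathcal F$ be a sheaf of vector spaces on $Z/\Gamma$ over a prime field $\mathbb F$. Suppose that $H^*(Z,\mathcal F)\to H^*(Y,\mathcal F)$ is bijective.*

*Then $H^*(Z/\Gamma,\mathcal F)\to H^*(Y/\Gamma,\mathcal F)$ is bijective. If $\mathbb F=\mathbb F_\ell$ and $\Gamma$ is an $\ell$-group, so is $H^*(Z^\Gamma,\mathcal F)\to H^*(Y^\Gamma,\mathcal F)$.*

*Proof.* On either orbit space put $\mathcal A=q_*q^*\mathcal F$, where $q$ is the quotient map. The functor $q_*$ is exact, and $\mathcal A^\Gamma=\mathcal F$.

First let $\Gamma=\langle\gamma\rangle$ have order $\ell=\operatorname{char}\mathbb F$. Put $\tau=1-\gamma$ and $\sigma=\tau^{\ell-1}$. Let $\mathcal F_0$ be the restriction of $\mathcal F$ to the fixed locus, extended by zero. Inspection of stalks gives exact sequences
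$$0\to\sigma\mathcal A\to\mathcal A\to\tau\mathcal A\oplus\mathcal F_0\to0,$$
$$0\to\tau\mathcal A\to\mathcal A\to\sigma\mathcal A\oplus\mathcal F_0\to0,$$
$$0\to\sigma\mathcal A\to\mathcal F\to\mathcal F_0\to0.$$
They are functorial for equivariant maps. Write $h^i$ for the cohomology of the cone of the pull-back map from $Z/\Gamma$ to $Y/\Gamma$. Since $h^*(\mathcal A)=0$, we get
$$h^i(\tau\mathcal A)\oplus h^i(\mathcal F_0)\cong h^{i+1}(\sigma\mathcal A),\qquad h^i(\sigma\mathcal A)\oplus h^i(\mathcal F_0)\cong h^{i+1}(\tau\mathcal A).$$
These groups vanish for large $i$, hence for all $i$ by descending induction. The third sequence then gives $h^*(\mathcal F)=0$.

Both assertions for $\ell$-groups follow by induction, using a central subgroup of order $\ell$. In general, let $P$ be a Sylow $\ell$-subgroup, or the trivial group if $\mathbb F=\mathbb Q$. Averaging over $\Gamma/P$ makes $\mathcal F$ a functorial direct summand of $\mathcal A^P$. The latter computes the cohomology of the quotient by $P$, and the claim follows. ∎

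**Proposition 2.3.** *Let $f\colon Y\to Z$ be a morphism of varieties over $k$, equivariant for a finite group $\Gamma$. If $f^{an}$ is a homotopy equivalence, so is $\bar f\colon(Y/\Gamma)^{an}\to(Z/\Gamma)^{an}$.*

*Proof.* Let $\widetilde Z$ be the universal cover of $Z^{an}$. Its pull-back $\widetilde Y$ is the universal cover of $Y^{an}$, and $\widetilde Y\to\widetilde Z$ is a homotopy equivalence. Let $\Pi$ be the group of pairs consisting of an element of $\Gamma$ and a lift of it to $\widetilde Z$. It acts properly discontinuously, with finite stabilizers, on both covers.

As in [Ar], pulling back to $\widetilde Y$ identifies coverings of $Y^{an}/\Gamma=\widetilde Y/\Pi$ with $\Pi$-sets on which all stabilizers of points of $\widetilde Y$ act trivially. Hence $\pi_1(Y^{an}/\Gamma)$ is the quotient of $\Pi$ by the subgroup generated by the elements of prime-power order having a fixed point in $\widetilde Y$. The same holds for $Z$.

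Let $\gamma\in\Pi$ have order a power of a prime $\ell$. The quotients of the two covers by subgroups of $\langle\gamma\rangle$ are paracompact and locally homeomorphic to analytifications of varieties of bounded dimension. So they have finite cohomological dimension. Lemma 2.2, with constant coefficients $\mathbb F_\ell$, shows that $\widetilde Y^\gamma$ is empty if and only if $\widetilde Z^\gamma$ is. Thus $\bar f$ is an isomorphism on $\pi_1$.

By Lemma 2.2 again, $\bar f$ is an isomorphism on cohomology with coefficients in any local system over a prime field $\mathbb F$. Take the local system $\operatorname{Map}(\pi_1,\mathbb F)$. It follows that the lift of $\bar f$ to universal covers is an isomorphism on cohomology over every prime field, hence on integral homology. Whitehead's theorem concludes the proof. ∎

## 3. Proof of Theorem 1

Extending scalars to the completed perfect closure of $k$ does not change the topological spaces [Be1, §1.3]. So assume that $k$ is perfect. Every variety then has a smooth dense open subset.

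Let $F\subset F'$ be finitely generated fields over $k$. Call $F'/F$ *negligible* if a dominant morphism of smooth varieties inducing it is a homotopy equivalence on analytifications. By Lemma 2.1, this does not depend on the morphism chosen. The following rules hold.

* **(a)** In a tower $F\subset F'\subset F''$, if two of the three extensions are negligible, so is the third.
* **(b)** Purely transcendental extensions and finite purely inseparable extensions are negligible.
* **(c)** Suppose that a finite group $\Gamma$ acts on $F'$ over $k$ and preserves $F$. If $F'/F$ is negligible, so is $F'^\Gamma/F^\Gamma$.

Rule (a) is clear, and (b) follows from Lemma 2.1 and the remark on radicial morphisms. For (c), choose equivariant affine models, shrink them until they and their quotients are smooth, and apply Proposition 2.3.

Put $F=k(Y)$, and write $F(X)$ for the function field of the generic fibre. We must show that $F(X)/F$ is negligible.

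We may replace $F$ by a finite normal extension $F_1$. Indeed, $F_1(X)=F_1\otimes_FF(X)$ is a field by geometric integrality. Let $F_0$ be the fixed field of $\operatorname{Aut}(F_1/F)$. If $F_1(X)/F_1$ is negligible, so is $F_0(X)/F_0$ by (c). Since $F_0/F$ is purely inseparable, (a) and (b) show that $F(X)/F$ is negligible.

After such an extension, and by (a) and (b), it suffices to treat $F(L/H)/F$, where $L$ is a linear algebraic group over $F$. Enlarge $F$ so that $H_{\rm red}$ is a smooth subgroup. The map $L/H_{\rm red}\to L/H$ is purely inseparable, so we may assume that $H$ is smooth.

Let $N$ be the normalizer in $H$ of a maximal torus. It is smooth, and $N^0$ is a Cartan subgroup of $H^0$, hence solvable. Enlarging $F$ again, we may assume that $L$ is a rational variety over $F$, that $N^0$ is split solvable, and that $N/N^0$ is constant. Consider the maps
$$L\longrightarrow L/N^0\longrightarrow L/N\longrightarrow L/H .$$

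A torsor over a field under a split solvable group is trivial, and such a group is a rational variety. So $F(L)$ is purely transcendental over $F(L/N^0)$, as well as over $F$. Hence $F(L/N^0)/F$ is negligible. By (c), applied to $N/N^0$, so is $F(L/N)/F$.

Finally, the generic fibre of $L/N\to L/H$ is the variety of maximal tori in the stabilizer of the generic point. By a theorem of Chevalley and Grothendieck, the variety of maximal tori of a smooth affine group over any field is rational over that field [SGA3, XIV, Théorème 6.1]. Thus $F(L/N)/F(L/H)$ is purely transcendental. Rules (a) and (b) show that $F(L/H)/F$ is negligible. ∎

## 4. Proof of Theorem 2

Write $X=G/H$, and let $L\subset G$ be as in §1.3. The Albanese map is $G/H\to A_X=G/LH$, and its geometric fibres are homogeneous under $L$. By Theorem 1 it induces a homotopy equivalence. Hence $\widetilde X\to E_X^{an}$ is a homotopy equivalence of universal covers, which proves assertion 1.

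A rational map from a smooth variety to an abelian variety is a morphism. So the same argument applies to any smooth variety containing $X$ as a dense open subset.

We now prove assertion 2.

**The group.** We may assume that $G$ acts faithfully, and then $H$ is affine [Br3]. Next replace $G$ by its central isogenous cover
$$(L\times G_{\rm ant})/(T\times V),$$
where $T\times V$ is embedded antidiagonally, and replace $H$ by its preimage. Then $H$ is still affine, and $G$ is the push-out of (1) along $T\times V\to L$. In particular $G/L=A$.

Let $E^{an}\to A^{an}$ be the uniformization. The extension (1) is a fibre product over $A$ of extensions by $\mathbb G_m$ and by $\mathbb G_a$. The pull-back of each of these to $E^{an}$ is the analytification of an algebraic extension of $E$. For $\mathbb G_m$ this is [BL, Theorems 6.7 and 6.8]. For $\mathbb G_a$ it follows from [M1, Theorem A], since every vector extension is a push-out of $E(A)$. Pushing out to $L$ gives an algebraic extension $\widetilde G$ of $E$ by $L$ with
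$$\widetilde G^{an}=G^{an}\times_{A^{an}}E^{an}.$$
Let $u\colon\widetilde G^{an}\to G^{an}$ be the projection. It is the identity on $L^{an}$.

**The stabilizer.** Since $H$ is affine, $A\to A_X$ is an isogeny. By functoriality of uniformization [BL], it lifts to an isogeny $E\to E_X$. Let $I$ be the kernel of this lift and $\widetilde G_I\subset\widetilde G$ its preimage. The group $\widetilde G^{an}$ acts on $\widetilde X$, and the stabilizer of the base point is $\widetilde G_I^{an}\cap u^{-1}(H^{an})$.

The smooth surjection $\widetilde G_I\to I$ has a section $s$, because $I$ is finite and $K$ is algebraically closed. Under the resulting isomorphism of schemes $L\times I\cong\widetilde G_I$, the map $u$ becomes $(l,i)\mapsto l\cdot u(s(i))$. This map is algebraic, since any analytic map from a finite scheme to $G^{an}$ is algebraic. The stabilizer is therefore $\widetilde H^{an}$ for a subgroup scheme $\widetilde H\subset\widetilde G$. Both $H$ and $\widetilde H$ contain $H\cap L$ with finite quotient, so they have the same dimension.

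**The quotient.** Morphisms of analytic spaces descend along the analytification of a faithfully flat map of schemes of finite type [Co, §4.2]. So the orbit map induces
$$j\colon(\widetilde G/\widetilde H)^{an}\to\widetilde X.$$
The group $\widetilde G$ surjects onto $E_X$, and $L$ is transitive on the fibres of $X\to A_X$. Hence $j$ is bijective on points with values in any complete algebraically closed extension of $K$.

The map $j$ is also injective on points with values in finite $K$-algebras, since such points lift to $\widetilde G$ after a finite faithfully flat extension. In particular it is injective on tangent spaces. Its source and target are smooth of the same dimension. Thus $j$ is étale and bijective on geometric points, hence an isomorphism.

The deck transformations and the projection to $E_X^{an}$ are $\widetilde G^{an}$-equivariant. They are induced by orbit maps of $K$-points, and so are algebraic. Finally, if $X$ is a group acting on itself by translation, then $H$ is central after our replacement of $G$. So $\widetilde H$ is central and $\widetilde G/\widetilde H$ is an algebraic group. ∎

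## 5. Proof of Theorem 3 for anti-affine groups

Let $G=G_{\rm ant}$ be as in (1), with $g>0$. We reduce its Čech complex to Koszul complexes, with bounds uniform in the character $\chi$. The substitution $x=\lambda+\partial$ in Step 4 is an analytic form of the mechanism behind the Laumon–Rothstein Fourier transform [La].

We use two standard theorems. Coherent sheaves on quasi-Stein spaces have no higher cohomology [Ki]. GAGA holds for proper schemes over affinoid algebras, by a theorem of Köpf; see [Po, Annexe A]. All affinoids below are strict.

### Step 1. The Čech complex

Let $\mathcal P$ be the Poincaré bundle on $A\times\check A$, rigidified along $0\times\check A$. Fix a continuous metric on $\mathcal P^{an}$, for example a quotient of Fubini–Study metrics. Sections over reduced affinoids carry the supremum norm, which defines their Banach topology.

The direct image of $\mathcal O_{G/V}$ on $A$ is $\bigoplus_\chi\mathcal P_{c(\chi)}$. Its multiplication is given by the canonical isomorphisms $\mathcal P_y\otimes\mathcal P_{y'}\cong\mathcal P_{y+y'}$.

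Choose a finite ordered affinoid cover $\mathfrak U=(U_j)$ of $A^{an}$ trivializing the torsor $G^{an}$. The fibre coordinates on $G/T$ satisfy
$$t^{(j)}=t^{(i)}+(a_{ij}^1,\dots,a_{ij}^w),$$
where the cocycles $a^1,\dots,a^w$ represent a basis of $V^\vee\subset H^1(A,\mathcal O)$. Complete them to cocycles $a^1,\dots,a^g$ representing a basis of $H^1(A,\mathcal O)$.

For $J=(j_0<\dots<j_q)$, the preimage of $U_J=\bigcap_{j\in J}U_j$ in $G^{an}$ is the quasi-Stein space $U_J\times T^{an}\times V^{an}$. So the Čech complex $C^\bullet$ of these preimages computes $H^*(G^{an},\mathcal O)$.

Let $C_\chi^\bullet$ be its part of weight $\chi$. On $U_J$ we use the coordinate $t=t^{(j_0)}$. The components of a cochain of weight $\chi$ are entire series $\sum_\nu s_\nu t^\nu$ with $s_\nu\in\mathcal P_{c(\chi)}(U_J)$. For $r\ge1$, let $\|\cdot\|_r$ be the maximum of $\|s_\nu\|r^{|\nu|}$ over all $\nu$ and $J$. The differential is
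$$(df)_{j_0\dots j_{q+1}}=\tau_{j_0j_1}f_{j_1\dots j_{q+1}}+\sum_{m\ge1}(-1)^mf_{j_0\dots\widehat{j_m}\dots j_{q+1}},\tag{3}$$
where $\tau_{ij}$ translates $t$ by $(a^1_{ij},\dots,a^w_{ij})$.

The isomorphism $\mathcal P_y\otimes\mathcal P_{y'}\cong\mathcal P_{y+y'}$ and its inverse are bounded on the compact space $(A\times\check A\times\check A)^{an}$. By induction on $|\chi|$, the monomial frames of $\mathcal P_{c(\chi)}$ on $U_j$ have pointwise norms between $\beta^{-|\chi|-1}$ and $\beta^{|\chi|+1}$, for some constant $\beta$. Laurent expansion therefore identifies $C^\bullet$, as a complex of Fréchet spaces, with
$$\widehat\bigoplus_\chi C_\chi^\bullet:=\Big\{(f_\chi):\ \|f\|_{R,r}=\sup_\chi R^{|\chi|}\|f_\chi\|_r<\infty\text{ for all }R,r\ge1\Big\}.$$

Call a family of linear maps $\psi_\chi$ *uniform* if $\|\psi_\chi f\|_r\le\kappa\|f\|_r$ for all $r\ge r_0$, with $\kappa$ and $r_0$ independent of $\chi$. A uniform family induces a continuous map on such completed sums.

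### Step 2. Homotopies for the Poincaré bundle

For an affinoid domain $S\subset\check A^{an}$, let $P_S^\bullet$ be the Čech complex of $\mathcal P$ for the cover $(U_j\times S)$.

Each $\mathcal O(U_J)$ is a Banach space of countable type, so it is finite-dimensional or isomorphic to $c_0(\mathbb N,K)$. Since $\mathcal P$ is locally free, the terms of $P_S^\bullet$ are topological direct summands of $c_0(\mathbb N,\mathcal O(S))$. By the open mapping theorem, continuous maps from such modules lift through continuous surjections of Banach $\mathcal O(S)$-modules. A bounded acyclic complex of such modules thus has a continuous $\mathcal O(S)$-linear contraction.

The derived direct image of $\mathcal P$ on $\check A$ is the skyscraper sheaf $K$ at $0$, placed in degree $g$ [Mu, §13]. Together with GAGA, this gives two facts.

* **(i)** If $0\notin S$, then $P_S^\bullet$ has a continuous $\mathcal O(S)$-linear contraction.
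* **(ii)** The complex $P_D^\bullet$ is homotopy equivalent to the Koszul complex $\big(\mathcal O(D)\otimes\bigwedge^\bullet K^g,\ \sum_ix_ie_i\wedge\big)$, through continuous $\mathcal O(D)$-linear maps and homotopies.

For (ii), the Koszul complex is a finite free resolution of the only nonzero cohomology module of $P_D^\bullet$. It therefore admits a quasi-isomorphism to $P_D^\bullet$, which is automatically continuous. Apply the preceding paragraph to its cone.

The specializations of these maps at points $y\in S(K)$, or $y\in D(K)$, have norms bounded independently of $y$. To see this, write $\mathcal P|_{U_J\times S}$ as a direct summand of a trivial bundle. Extend a section of $\mathcal P_y$ constantly in the trivial bundle, and project back. This lifts it to $U_J\times S$ with a bound independent of $y$. Restriction to a fibre does not increase norms, so the claim follows.

### Step 3. Characters away from the origin

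Fix $\varepsilon$. *The complexes $C_\chi^\bullet$ with $\chi\notin M_\varepsilon$ have a uniform family of contractions.*

The complement in $\check A^{an}$ of the open polydisc of radius $\varepsilon$ is compact. Cover it by finitely many affinoids not containing $0$. By Step 2, the complexes $\check C^\bullet(\mathfrak U,\mathcal P_{c(\chi)})$ for $\chi\notin M_\varepsilon$ have contractions $h_\chi$ of norm at most some $\kappa\ge1$. Let $h_\chi$ act on $C_\chi^\bullet$ coefficientwise.

Write $d=d_0+d_1$, where $d_0$ is obtained from (3) by replacing $\tau_{ij}$ with the identity. If $a\ge1$ bounds all $\|a_{ij}^m\|$, the binomial formula gives $\|d_1\|_r\le a/r$ for $r\ge a$. The chain map
$$\Phi_\chi=dh_\chi+h_\chi d=1+d_1h_\chi+h_\chi d_1$$
thus satisfies $\|\Phi_\chi-1\|_r\le1/2$ for $r\ge2a\kappa$. It is invertible by the geometric series. Then $h_\chi\Phi_\chi^{-1}$ is a contraction of norm at most $\kappa$ for all these $r$.

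### Step 4. Characters near the origin

Let $\mathcal R=\mathcal O(V^{an})$, with the norms $\|\cdot\|_r$. Put $\partial_i=\partial/\partial t_i$ for $i\le w$ and $\partial_i=0$ for $i>w$. Define
$$\mathcal K_\chi^\bullet=\Big(\mathcal R\otimes\textstyle\bigwedge^\bullet K^g,\ \sum_i(\lambda_i(\chi)+\partial_i)\,e_i\wedge\Big).$$
*If $\rho$ is small enough, the complexes $C_\chi^\bullet$ and $\mathcal K_\chi^\bullet$ for $\chi\in M_\rho$ are homotopy equivalent, through uniform families of maps and homotopies.*

In positive characteristic $w=0$, and it suffices to specialize (ii) at $c(\chi)$.

Suppose that $\operatorname{char}K=0$. For small $\rho$, the cocycle $\exp(\sum_mx_ma_{ij}^m)$ defines a line bundle $\mathcal E$ on the product of $A^{an}$ with the polydisc of radius $\rho$. By GAGA it is classified by a map from this polydisc to $\check A^{an}$. This map is a homomorphism with differential $x\mapsto\sum x_m[a^m]$, so it is the exponential map.

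After shrinking $\rho$, we may take this map as our chart $D$. Line bundles on $D$ are trivial, so $\mathcal E\cong\mathcal P|_{A^{an}\times D}$. By compactness, using the frames of $\mathcal E$ changes our norms only by a bounded factor. In these frames
$$P_D^q=\check C^q(\mathfrak U,\mathcal O)\,\widehat\otimes\,\mathcal O(D),$$
and the differential is (3) with $\tau_{ij}$ replaced by $\exp(\sum_mx_ma_{ij}^m)$.

Write $\lambda=\lambda(\chi)$. For $r\ge\max(1,1/\rho)$, the commuting operators $\lambda_i+\partial_i$ on $\mathcal R$ have norm at most $\rho$. The substitution $x_i\mapsto\lambda_i+\partial_i$ therefore makes $\mathcal R$ an $\mathcal O(D)$-module, with $\|\phi f\|_r\le\|\phi\|\,\|f\|_r$.

Apply $-\widehat\otimes_{\mathcal O(D)}\mathcal R$ to the maps and homotopies in (ii). Their operator norms do not increase, so the resulting families are uniform. The Koszul complex becomes $\mathcal K_\chi^\bullet$. By Taylor's formula,
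$$\exp\Big(\sum_m(\lambda_m+\partial_m)a_{ij}^m\Big)=\exp\Big(\sum_m\lambda_ma_{ij}^m\Big)\tau_{ij}.$$
Hence $P_D^\bullet$ becomes $C_\chi^\bullet$, written in the frames of $\mathcal E_\lambda$. This proves the claim.

Steps 3 and 4 give, for each $\varepsilon\le\rho$, a continuous homotopy equivalence
$$C^\bullet\simeq\mathcal K_0^\bullet\oplus\mathcal N^\bullet,\qquad \mathcal N^\bullet=\widehat\bigoplus_{\chi\in M_\varepsilon\setminus\{0\}}\mathcal K_\chi^\bullet.\tag{4}$$

### Step 5. The Hausdorff quotient

The complex $\mathcal K_0^\bullet$ is the de Rham complex of $V^{an}$ tensored with $\bigwedge^\bullet K^{g-w}$. If $w>0$, the characteristic is zero and $|1/n|$ grows at most polynomially in $n$. Termwise integration is therefore continuous on $\mathcal R$. So $\mathcal K_0^\bullet$ is continuously homotopy equivalent to $\bigwedge^\bullet K^{g-w}$ with zero differential. The inclusion of its polynomial subcomplex is a quasi-isomorphism, by the same integration.

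For $\chi=0$, all the maps in Step 4 preserve polynomials in $t$. Hence the inclusion $C_0^{\rm pol}\subset C_0^\bullet$ of polynomial cochains is also a quasi-isomorphism.

Now consider the direct image of $\mathcal O_G$ on $A$. Its part of weight $\chi$ is filtered by the degree in $t$, and the graded pieces are finite sums of copies of $\mathcal P_{c(\chi)}$. For $\chi\ne0$ it is acyclic, since $c(\chi)\ne0$. For $\chi=0$, GAGA applied to each step of the filtration identifies its cohomology with that of $C_0^{\rm pol}$. Thus (4) gives a topological decomposition
$$H^i(G^{an},\mathcal O)=H^i(G,\mathcal O)\oplus H^i(\mathcal N^\bullet).\tag{5}$$
The first summand is Hausdorff and isomorphic to $\bigwedge^iK^{g-w}$.

For $\chi\in M_\varepsilon\setminus\{0\}$, some $\lambda_i(\chi)$ is nonzero. The operator $\lambda_i+\partial_i$ is invertible on $\mathcal R$, by the geometric series for $r>1/|\lambda_i|$. Hence $\mathcal K_\chi^\bullet$ is acyclic.

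It follows that $H^0(\mathcal N^\bullet)=0$. Moreover, every cocycle of $\mathcal N^\bullet$ is the limit of its finite partial sums, and these are coboundaries. So the second summand in (5) is exactly the closure of zero.

### Step 6. The Diophantine condition

Suppose that (D) holds, and use its $\varepsilon$ in (4), decreasing it if necessary. For each $\chi\in M_\varepsilon\setminus\{0\}$, choose $i>w$ with $|\lambda_i(\chi)|=\delta(\chi)$. Interior multiplication by $\lambda_i(\chi)^{-1}e_i^\vee$ contracts $\mathcal K_\chi^\bullet$. These maps define an operator $h$ with $\|hf\|_{R,r}\le\|f\|_{bR,r}$. Thus $\mathcal N^\bullet$ is contractible, and

$(\ast)$ *$C^\bullet$ is continuously homotopy equivalent to the finite-dimensional graded space $H^*(G,\mathcal O)$.*

Suppose now that (D) fails. For every large $n$ there is a nonzero $\chi_n\in M_{1/n}$ with $\delta(\chi_n)<n^{-|\chi_n|}$.

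Assume that the injective map $d\colon\mathcal N^0\to\mathcal N^1$ has closed image. By the open mapping theorem there are $\kappa,R,r\ge1$ with $\|f\|_{1,1}\le\kappa\|df\|_{R,r}$. In weight $\chi_n$ this reads
$$\|f\|_1\le\kappa R^{|\chi_n|}\max_i\|(\lambda_i(\chi_n)+\partial_i)f\|_r\qquad(f\in\mathcal R).\tag{6}$$
By continuity, (6) also holds on the completion of $\mathcal R$ for $\|\cdot\|_r$. Since $\lambda(\chi_n)\to0$, for large $n$ this completion contains
$$f_n=\exp\Big(-\sum_{i\le w}\lambda_i(\chi_n)t_i\Big),$$
and $\|f_n\|_1=\|f_n\|_r=1$. If $w=0$, we take $f_n=1$. The operators in (6) with $i\le w$ kill $f_n$. Therefore
$$1\le\kappa R^{|\chi_n|}\delta(\chi_n)<\kappa(R/n)^{|\chi_n|},$$
which is false for $n>\kappa R$.

So the image of $d$ is not closed, and $H^1(\mathcal N^\bullet)$ is not Hausdorff. It is infinite-dimensional, because a continuous linear map of Fréchet spaces with finite-dimensional cokernel has closed image. This proves Theorem 3 for anti-affine groups. ∎

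## 6. Proof of Theorem 3 in general

The map $\varphi\colon G\to Q$ is a $G_{\rm ant}$-torsor. By flat base change and descent, each $H^i(G,\mathcal O)$ is a finite projective $\mathcal O(Q)$-module.

**Suppose that (D) holds.** The map $L\to Q$ factors as a $(T\times V)$-torsor followed by a finite faithfully flat map. Torsors under $T\times V$ are trivial over semi-local rings. So $Q$ is covered by affine open sets $Y$ having a finite faithfully flat cover $Y'\to Y$ that lifts to $L$. For such a cover, $G\times_QY'\cong Y'\times G_{\rm ant}$.

Let $S\subset Y^{an}$ be an affinoid domain, with preimage $S'\subset Y'^{an}$. Consider the map
$$H^i(G,\mathcal O)\otimes_{\mathcal O(Q)}\mathcal O(S)\to H^i(G^{an}\times_{Q^{an}}S,\mathcal O).\tag{7}$$
The module $\mathcal O(S')$ is finite projective over $\mathcal O(S)$, so tensoring with it commutes with Čech cohomology. It turns (7) into
$$H^i(G_{\rm ant},\mathcal O)\otimes_K\mathcal O(S')\to H^i(G_{\rm ant}^{an}\times S',\mathcal O).$$
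The target is computed by $C^\bullet\,\widehat\otimes\,\mathcal O(S')$, so this map is bijective by $(\ast)$. By faithful flatness, (7) is bijective.

Thus $R^i\varphi^{an}_*\mathcal O=(R^i\varphi_*\mathcal O)^{an}$. Since $Q^{an}$ is quasi-Stein, the Leray spectral sequence shows that (2) is bijective.

**Suppose that all the maps (2) are bijective.** Since the $H^i(G,\mathcal O)$ are projective, the map
$$R\Gamma(G,\mathcal O)\otimes^{\mathbf L}_{\mathcal O(Q)}\mathcal O(Q^{an})\to R\Gamma(G^{an},\mathcal O)\tag{8}$$
is a quasi-isomorphism.

As $Q$ is smooth, the residue field $K$ at its identity has a finite resolution by finite projective modules. By flatness of $\varphi$, its pull-backs to $G$ and $G^{an}$ resolve the structure sheaves of $G_{\rm ant}$ and $G_{\rm ant}^{an}$. By Kiehl's theorem, its tensor product with $\mathcal O(Q^{an})$ resolves $K$. Tensoring (8) with this resolution shows that
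$$R\Gamma(G_{\rm ant},\mathcal O)\to R\Gamma(G_{\rm ant}^{an},\mathcal O)$$
is a quasi-isomorphism. By §5, condition (D) holds. ∎

## 7. Proof of Corollary 4

**Vector extensions.** Here $T$ is trivial, so (D) is vacuous. In characteristic zero, $E(A)$ is anti-affine with $w=g$. This proves assertion 1.

**Residue characteristic zero.** The map $\lambda$ is additive and injective on the finitely generated group $M_\rho$. Since $\mathbb Q$ is trivially valued, nonzero vectors of $K^g$ with pairwise distinct norms are linearly independent over $\mathbb Q$. So the norm of $\lambda$ takes only finitely many values. Hence $M_\varepsilon=\{0\}$ for small $\varepsilon$, and (D) holds.

**Mixed characteristic $(0,p)$.** Let $A\ne0$, and choose a small nonzero $v\in\operatorname{Lie}\check A$.

First take $V^\vee=H^1(A,\mathcal O)$, $M=\mathbb Z$ and $c(n)=\exp(nv)$. This defines an anti-affine extension of $E(A)$ by $\mathbb G_m$. Here $\delta=0$ and $\lambda(p^j)\to0$, so (D) fails.

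Next put $n_1=1$, $n_{j+1}=p^{2n_j}$ and $\theta=\sum_jp^{n_j}\in\mathbb Z_p$. The expansion of $\theta$ is not eventually periodic, so $\theta\notin\mathbb Q$. Take $V=0$, $M=\mathbb Z^2$ and $c(m,n)=\exp((m+n\theta)v)$, which is injective. For $\chi_j=(-\sum_{i\le j}p^{n_i},\,1)$ we have
$$|\chi_j|\le2p^{n_j},\qquad \delta(\chi_j)=|p|^{n_{j+1}}\|v\|.$$
Thus $\lambda(\chi_j)\to0$ and $\delta(\chi_j)^{1/|\chi_j|}\to0$, so (D) fails. This proves assertion 3.

**Characteristic $p$.** Let $A$ be a supersingular elliptic curve. In a suitably scaled coordinate on $\check A$, we have $[p]^*x=x^{p^2}+\cdots$. Choose a point $P$ with $s=|x(P)|\in(0,1)$ small. Then $|x(p^jP)|=s^{p^{2j}}$ for all $j$, so $P$ has infinite order. Take $M=\mathbb Z$ and $c(n)=nP$. Then $\lambda(p^j)\to0$ and $\delta(p^j)^{1/p^j}=s^{p^j}\to0$, so (D) fails.

The last three cases together prove assertion 2. ∎
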